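\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\Nm}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Splitting central simple algebras\\ over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a function field of genus $g$ over a finite field of characteristic $p$, and let $\A$ be a central simple $K$-algebra of degree $n$, given by structure constants. We give a Las Vegas algorithm which writes $\A$ as a full matrix algebra over a division algebra, in time polynomial in the input size and in $\min\{p,n^g\}$. Thus the explicit isomorphism problem can be solved in polynomial time both in small characteristic and in bounded genus. For all $K$ and $n$ we reduce the problem in polynomial time to computing one class number, which gives a polynomial time quantum algorithm. For small $p$ we work with units modulo $n$th powers in a maximal subfield of $\A$. For small $g$ we show that the norm of a vector bundle along a map to the projective line detects its maximal line subbundles.
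\end{abstract}

\bigskip
\noindent\textbf{Mathematics Subject Classification:} 68W30, 16Z05, 11R58, 14H60

\section{Introduction}

By Wedderburn's theorem, a finite dimensional simple algebra is a full matrix algebra over a division algebra. This step of the structure theory has proved the hardest to carry out efficiently. Over $\F_q(x)$, for example, the radical of an algebra and the simple components of its semisimple quotient can be found in polynomial time \cite{IRSz}. The centers of these components, however, are arbitrary global function fields, and over such fields no polynomial time method has been available for the last step.

Let $\A$ be a central simple algebra of degree $n$, that is, of dimension $n^2$, over a field $K$. Then $\A\cong M_{n/m}(D)$, where $D$ is a division algebra whose degree $m$ is the \emph{index} of $\A$. An $\A$-module $V$ is simple if and only if $\dim_KV=nm$. From such a module, linear algebra yields $D^{op}=\End_\A(V)$, a basis of $V$ over $D$, and hence the isomorphism. If $m=1$, then $\A$ is called \emph{split}, and finding an isomorphism $\A\cong M_n(K)$ is the \emph{explicit isomorphism problem}. In that case it is enough to find an element of rank $1$, since it generates a left ideal of dimension $n$.

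\medskip
We write $k=\F_q$ and $p$ for its characteristic. A function field is given as $K=k(x)[y]/(f)$, where $f\in k[x,y]$ is irreducible, and monic and separable in $y$, and where $k$ is the full field of constants. The algebra is given by its structure constants with respect to a $K$-basis. We denote by $s$ the total bit length of these data, with polynomials written densely. Then $n$, $\log q$ and the genus $g$ of $K$ are all $O(s)$.

Over finite fields the problem was solved by R\'onyai \cite{Ro}. For split algebras over $\F_q(x)$, Ivanyos, Kutas and R\'onyai \cite{IKR} gave a polynomial time f-algorithm (a deterministic algorithm with an oracle for factoring polynomials over finite fields), and they pointed out that finite extensions of $\F_q(x)$ seem harder. Their result was extended to non-split algebras over $\F_q(x)$ in \cite{GKLN}, under restrictions on $n$, $q$ and the ramification. In positive genus, the only polynomial time algorithms we know of are for $n=2$ and separable quadratic extensions of $\F_q(x)$, see \cite{IKR2,CKMZ}. Montessinos \cite{Mo} explained the obstacle in terms of vector bundles: a maximal order is the sheaf of endomorphisms of a bundle, and if the bundle is stable, then the order has no global zero divisors. See also his thesis \cite{MoT}. Over number fields, the algorithm of \cite{IRS} is exponential in $n$, and Kutas and Montessinos \cite{KM} gave a quantum algorithm which runs in polynomial time under the generalized Riemann hypothesis.

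The paper is organized as follows. Section~\ref{sec:ff} collects tools for function fields. In Section~\ref{sec:class} we show that a rank $1$ element of a split algebra can be found once the class number of a suitable maximal subfield is known. As in \cite{KM}, we trivialize a Brauer factor set by means of $S$-units. The new point is that these units are needed only modulo $n$th powers, so no discrete logarithms of large order have to be computed.

Section~\ref{sec:norm} contains the main structural result. The norm of a vector bundle along a map of degree $2g+1$ to the projective line determines the largest degree of its line subbundles. In Section~\ref{sec:large} this lets us apply the algorithm of \cite{IKR} to the corestriction of $\A$ and recover a simple $\A$-module. (Corestrictions were used in a different way, for quadratic extensions, in \cite{CKMZ}.) In Section~\ref{sec:nonsplit} we pass to non-split algebras and prove the following two theorems.

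\begin{theorem}\label{thm:main}
Let $K$ be a global function field of characteristic $p$ and genus $g$, and let $\A$ be a central simple $K$-algebra of degree $n$, given by structure constants. There is a Las Vegas algorithm which finds a division algebra $D$ and an isomorphism $\A\cong M_{n/m}(D)$ in expected time
$$\bigl(s\cdot\min\{p,\,n^g\}\bigr)^{O(1)},$$
where the exponent is an absolute constant. In particular, if $\A\cong M_n(K)$, then it finds such an isomorphism.
\end{theorem}

\begin{theorem}\label{thm:oracle}
The same task can be solved by a Las Vegas algorithm in expected time $s^{O(1)}$, with one call to an oracle for the class number of a global function field. It can therefore be solved in quantum polynomial time, without any unproved hypothesis.
\end{theorem}

Thus the running time is polynomial over every fixed global function field. It is polynomial uniformly over all fields with $p\le s^{O(1)}$, of any genus and any degree over $\F_q(x)$. It is also polynomial uniformly over all fields of bounded genus, of any characteristic. The degree $n$ is unrestricted in each case. By the reduction in \cite{IRS}, the same bounds hold for finding an isomorphism between two central simple algebras.

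We do not obtain a classical polynomial time algorithm when $p$ and $n^g$ are both superpolynomial in $s$. By Theorem~\ref{thm:oracle}, one would follow from point counting on curves in time polynomial in the genus and $\log q$, which is a well-known open problem. Also, our algorithms use randomness for more than factoring, so they are not f-algorithms.

\section{Computing in function fields}\label{sec:ff}

Running times are expected times of randomized algorithms. We write $X$ for the smooth projective curve with function field $K$, and $k_P$ for the residue field of a place $P$. The \emph{height} of a divisor $\sum c_PP$ is $\sum|c_P|\deg P$, and the height of a function is that of its divisor. We use the following known results.

\begin{enumerate}
\item[(A)] In a function field one can decompose places, compute divisors of functions and Riemann--Roch spaces, and solve approximation problems. The time is polynomial in the size of the field and the heights involved \cite{Hess,Diem}. The size of a function is polynomial in its height and the size of the field.

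\item[(B)] The radical, the Wedderburn decomposition and the primitive idempotents of a finite algebra can be computed in polynomial time \cite{Ro}.

\item[(C)] Maximal orders in $\A$ over $k[x]$ and over the valuation ring of $k(x)$ at infinity can be computed in polynomial time (\cite{Iv}, see also \cite[Section 3]{IKR}). Together they form a sheaf $\Lambda$ on $X$, which we call a \emph{maximal order}. If $\A=\End_K(V)$, then $\Lambda=\End(E)$ for a vector bundle $E$ with generic fibre $V$. In general, the center of $\Lambda_P/\mathrm{Rad}\,\Lambda_P$ has degree $m_P$ over $k_P$, where $m_P$ is the local index at $P$ \cite{Reiner}.

\item[(D)] The explicit isomorphism problem over $k(x)$ is solvable in polynomial time \cite[Theorem 1]{IKR}. The global sections of a vector bundle on $\PP^1$, given by two lattices as in (C), can be computed in polynomial time by lattice reduction \cite{IKR,Mo}.

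\item[(E)] The class number of a function field of size $s$ can be computed in time $(sp)^{O(1)}$ \cite{LW}, and by a quantum algorithm in time $s^{O(1)}$ \cite{Ked}.
\end{enumerate}

\begin{lemma}\label{lem:weil}
Let $Z'\to Z$ be a cyclic cover of prime degree $\ell$ between smooth projective geometrically irreducible curves over $\F_Q$. Suppose that it is unramified outside a set $B$ of $b$ geometric points and at most tamely ramified on $B$. Let $\gamma$ be the genus of $Z$. If $Q\ge400(\gamma+b+1)^2$, then at least $Q/4$ points of $Z(\F_Q)\setminus B$ have no preimage in $Z'(\F_Q)$.
\end{lemma}

\begin{proof}
By the Hurwitz formula, twice the genus of $Z'$ is at most $\ell(2\gamma+b)$. A point outside $B$ with a rational preimage has $\ell$ of them. By Weil's bound there are at most $(Q+1)/\ell+(2\gamma+b)\sqrt Q$ such points, whereas $Z(\F_Q)\setminus B$ has at least $Q+1-2\gamma\sqrt Q-b$ points.
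\end{proof}

A \emph{sample} over $\F_Q$ is the set of points of $Z(\F_Q)$ at which $x$ takes a uniformly chosen value in $\F_Q$. Let $\delta$ be the degree of $x$ on $Z$, and include the poles of $x$ in $B$. Then a sample contains one of the points of Lemma~\ref{lem:weil} with probability at least $1/(4\delta)$. The next lemma is well known, compare \cite{Ked}.

\begin{lemma}\label{lem:gen}
In polynomial time one can find a set of places of a function field $L$ which generates the divisor class group $\Cl(L)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Take a large enough $t$ of polynomial size, and find places of degree $t$ and $t+1$ by sampling. Let $H$ be the subgroup generated by the places found so far. Its index is at most the class number $h$, and $\log h$ is polynomially bounded. If $H\ne\Cl(L)$, then $H$ lies in a subgroup of prime index. By class field theory, the places whose classes lie in $H$ split completely in an unramified cyclic extension of prime degree. This extension is geometric, because $H$ contains a class of degree $1$. By Lemma~\ref{lem:weil}, adding the places of a sample over $\F_{q^t}$ enlarges $H$ with probability at least $1/(4\delta)$. So $O(\delta(1+\log h))$ samples suffice.
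\end{proof}

The next two lemmas adapt two familiar devices, power residue characters and saturation of unit groups. Couveignes \cite{Cou} used the zeta function in a related way to compute torsion in Picard groups.

\begin{lemma}\label{lem:rel}
Let $N$ be a function field over $k$ and $f_1,\dots,f_r\in N^*$. For $e\in\Z^r$ put $f^e=\prod f_i^{e_i}$. The lattice
$$R_n=\{e\in\Z^r:\ f^e\in k^*N^{*n}\}$$
can be computed in time polynomial in $n$ and the input size.
\end{lemma}

\begin{proof}
A function $f$ lies in $k^*N^{*n}$ if and only if $\frac1n\dv f$ is a principal divisor. By (A) we can test this and extract a root.

First let $n=\ell$ be a prime. If $\ell=p$, then the condition is $\sum e_i\,df_i/f_i=0$, a linear system over $\F_p$. Let $\ell\ne p$, let $Z$ be the curve of $N$, and let $B$ consist of the zeros and poles of the $f_i$ and the poles of $x$. Choose $Q=q^t\equiv1\pmod\ell$ large enough for Lemma~\ref{lem:weil}, and fix $y_0\in Z(\F_Q)\setminus B$. Every $y\in Z(\F_Q)\setminus B$ gives a character
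$$e\mapsto\bigl(f^e(y)/f^e(y_0)\bigr)^{(Q-1)/\ell}$$
of $(\Z/\ell)^r$, which is trivial on $R_\ell$.

If $e\notin R_\ell$, then $f^e$ is not an $\ell$th power in $N\bar k$, since a divisor which is principal over $\bar k$ is principal over $k$. Apply Lemma~\ref{lem:weil} to the cover $w^\ell=f^e/f^e(y_0)$. It shows that, with probability at least $1/(4\delta)$, a sample gives a character which is nontrivial on $e$. We intersect the kernels of such characters until every vector in a basis of the intersection passes the test.

In general we add one prime factor $\ell$ of $n$ at a time. Suppose $R_m$ is known. It contains $m\Z^r$, so it has a basis $e^{(1)},\dots,e^{(r)}$ with entries in $[0,m]$. Compute $f_i'$ with $f^{e^{(i)}}\in k^*(f'_i)^m$. The height of $f_i'$ is at most the sum of the heights of the $f_j$. As $N^*/k^*$ is torsion free, $\sum c_ie^{(i)}\in R_{m\ell}$ if and only if $\prod (f'_i)^{c_i}\in k^*N^{*\ell}$. This is the prime case.
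\end{proof}

\begin{lemma}\label{lem:units}
Let $T$ be a nonempty finite set of places of a function field $L$ whose class number $h$ is given. In time polynomial in $n$ and the input size we can compute $u^{(1)},\dots,u^{(r)}\in L^*$ such that every $T$-unit lies in $k^*L^{*n}\langle u^{(1)},\dots,u^{(r)}\rangle$.
\end{lemma}

\begin{proof}
Let $G_0$ be the group of divisors of degree $0$ supported on $T$, let $r$ be its rank, and let $G$ be its subgroup of principal divisors. Then $hG_0\subseteq G$.

Let $D\in G$ be given with coefficients in binary. Write $D=D'+nD''$, where the coefficients of $D'$ lie in $[0,n)$. The degree of $D''$ is polynomially bounded. We find a divisor $D'''\sim D''$ of polynomial height by repeated doubling and adding. After each step we reduce, using (A), to an effective divisor of polynomial degree plus a multiple of a fixed place. Now $D'+nD'''$ is principal and of polynomial height, so we can compute a function $u_D$ with this divisor. Modulo $k^*L^{*n}$, it agrees with a $T$-unit whose divisor is $D$.

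We maintain a lattice $G'$ with $hG_0\subseteq G'\subseteq G$, starting from $hG_0$. Let $D_1,\dots,D_r$ be its basis in Hermite normal form. For a prime $\ell\mid n$ we have
$$\tfrac1\ell\textstyle\sum e_iD_i\in G\iff\prod u_{D_i}^{e_i}\in k^*L^{*\ell}.$$
By Lemma~\ref{lem:rel} we can find such a vector $e\not\equiv0\pmod\ell$ if there is one, and use it to enlarge $G'$. This happens at most $r\log_2h$ times. At the end $[G:G']$ is prime to $n$. Hence $G=G'+nG$, and we output the $u_{D_i}$.
\end{proof}

\section{Finding a rank 1 element from a class number}\label{sec:class}

In this section $\A=\End_K(V)$ is split, and $V$ is unknown. We may assume $n\ge3$. Indeed, for $n=2$ we can replace $\A$ by $M_2(\A)$, since a nonzero block of a rank $1$ matrix has rank $1$.

\subsection{A maximal subfield}

\begin{lemma}\label{lem:theta}
In polynomial time we can find $\theta\in\A$ whose characteristic polynomial $\chi$ is separable and has a $3$-transitive Galois group over $K\bar k$.
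\end{lemma}

\begin{proof}
Take a maximal order $\Lambda$ and three finite places $P_0,P_1,P_2$. By (B) we can identify $\Lambda/P_i\Lambda$ with $M_n(k_{P_i})$. Choose a monic separable $h_i\in k_{P_i}[Y]$ of degree $i$ with $h_i(0)\ne0$. We require $\theta$ to reduce modulo $P_i$ to the companion matrix of $Y^{n-i}h_i(Y)$. This matrix has rank $n-1$, so its adjugate is nonzero. Hence we can adjust $\theta$ modulo $P_i^2$ so that $\ord_{P_i}\det\theta=1$. The three conditions are combined by Chinese remaindering.

By Hensel's lemma, over the completion at $P_i$ the polynomial $\chi$ is the product of an Eisenstein polynomial of degree $n-i$ and a lift of $h_i$. So $\chi$ is irreducible (by $P_0$) and has a simple root (by $P_1$), whence it is separable. An inertia group at $P_i$ fixes $i$ roots and is transitive on the others. The Galois group over $K\bar k$ contains these three inertia groups. It is therefore transitive, then $2$-transitive, then $3$-transitive.
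\end{proof}

Let $\theta_1,\dots,\theta_n$ be the roots of $\chi$ in a splitting field $\tilde K$. We compute only in the fields
$$L=K(\theta_1),\qquad N=K(\theta_1,\theta_2),\qquad N'=K(\theta_1,\theta_2,\theta_3).$$
By Lemma~\ref{lem:theta}, they have degrees $n$, $n(n-1)$ and $n(n-1)(n-2)$ over $K$, and their field of constants is $k$. For $u\in L$ and $z\in N$, we write $u_i$ and $z_{ij}$ for the conjugates under $\theta_1\mapsto\theta_i$, $\theta_2\mapsto\theta_j$.

Let $\xi_1\in V\otimes L$ be an eigenvector of $\theta$ for $\theta_1$. Its conjugates $\xi_1,\dots,\xi_n$ form a basis of $V\otimes\tilde K$. Let $(a_{ij})$ be the matrix of $a\in\A$ in this basis. Then $a_{12}\in N$, and the other off-diagonal entries are its conjugates. Replacing $\xi_1$ by $f\xi_1$, with $f\in L^*$, multiplies $a_{ij}$ by $f_j/f_i$.

Fix a nonzero element $v=\theta a-a\theta$. Its diagonal entries are zero, and all its other entries are nonzero. Put
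$$\omega_i=\prod_{l\ne i}v_{il},\qquad c=\frac{v_{12}v_{23}}{v_{13}},\qquad b=v_{12}^n\,\frac{\omega_2}{\omega_1}.$$
The $\omega_i$ are the conjugates of $\omega=\omega_1\in L$. We cannot compute the entries $v_{ij}$, but $c\in N'$ and $b\in N$ do not depend on the choice of $\xi_1$, and we can compute them. Indeed, the projection $e_i$ onto the $i$th eigenspace is an explicit polynomial in $\theta$ over $K(\theta_i)$, and
$$e_1ve_2ve_3=c\,e_1ve_3,\qquad e_1ve_2ve_1=v_{12}v_{21}\,e_1,\qquad b=v_{12}v_{21}\,\mathrm{Norm}_{N'/N}(c).$$

\subsection{The algorithm}

Let $S$ be a finite set of places of $K$ containing those which ramify in $L$ and those below the zeros and poles of $b$. Let $T$ be the set of places of $L$ above $S$.

\begin{lemma}\label{lem:exist}
If $T$ generates $\Cl(L)$, then there is a $T$-unit $u$ with $b\,u_1/u_2\in N^{*n}$.
\end{lemma}

\begin{proof}
Let $P\notin S$, so that $P$ is unramified in $\tilde K$. Let $\val$ be a normalized valuation of $\tilde K$ above $P$. The $b_{ij}$ are units at $\val$, so
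$$n\val(v_{ij})=\val(\omega_i)-\val(\omega_j).$$
The numbers $\val(\omega_i)$ are the orders of $\omega$ at the places of $L$ above $P$. They are thus congruent modulo $n$; let $o_P$ be their minimum. Since $T$ generates $\Cl(L)$, there is an $f\in L^*$ with $\ord_{P'}f=(\ord_{P'}\omega-o_P)/n$ for all $P\notin S$ and all $P'$ above $P$. After replacing $\xi_1$ by $f\xi_1$, every $v_{ij}$ with $i\ne j$ is a unit outside $S$. The new $\omega$ is then a $T$-unit, and $b\,\omega_1/\omega_2=v_{12}^n$.
\end{proof}

\begin{lemma}\label{lem:rank1}
From any $u\in L^*$ and $z\in N^*$ with $b\,u_1/u_2\in k^*z^n$, we can compute a rank $1$ element of $\A$ in polynomial time.
\end{lemma}

\begin{proof}
Write $z^{-1}=\sum\lambda_{ij}\theta_1^i\theta_2^j$ with $\lambda_{ij}\in K$, and put $w=\sum\lambda_{ij}\theta^iv\theta^j\in\A$. Then $w_{ii}=0$, and $w_{ij}=v_{ij}/z_{ij}$ for $i\ne j$. With $t=\omega/u$ we have $w_{12}^n=\gamma\,t_1/t_2$ for some $\gamma\in k^*$. Therefore
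$$\beta=\frac{w_{12}w_{23}}{w_{13}}=\frac{c\,z_{13}}{z_{12}z_{23}}$$
satisfies $\beta^n=\gamma$. As $\beta\in N'$, it follows that $\beta\in k^*$.

By $3$-transitivity, $w_{ij}w_{jl}=\beta w_{il}$ whenever $i,j,l$ are distinct. Multiplying this by $w_{ji}w_{il}=\beta w_{jl}$ gives $w_{ij}w_{ji}=\beta^2$. So the matrix of $w'=w+\beta$ satisfies $w'_{ij}w'_{jl}=\beta w'_{il}$ for all $i,j,l$. Taking $j=1$, we see that $w'$ has rank $1$.
\end{proof}

\begin{proposition}\label{prop:class}
If $\A\cong M_n(K)$, then a simple $\A$-module can be found in Las Vegas time $s^{O(1)}$ with one call to a class number oracle.
\end{proposition}

\begin{proof}
Compute $\theta$, $b$ and $c$, and ask for the class number of $L$. Choose $S$ as above, so that $T$ also contains the places given by Lemma~\ref{lem:gen}. Compute $u^{(1)},\dots,u^{(r)}$ by Lemma~\ref{lem:units}. Then apply Lemma~\ref{lem:rel} in $N$ to
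$$b,\quad u^{(1)}_1/u^{(1)}_2,\quad\dots,\quad u^{(r)}_1/u^{(r)}_2 .$$
If $T$ generates $\Cl(L)$, then by Lemma~\ref{lem:exist} the lattice $R_n$ contains a vector $(1,e_1,\dots,e_r)$. We find one with $0\le e_i<n$. The function $u=\prod(u^{(i)})^{e_i}$ has polynomial height, so we can extract $z$ and apply Lemma~\ref{lem:rank1}. If there is no such vector, we choose $S$ again.
\end{proof}

\section{Norms of vector bundles}\label{sec:norm}

In this section $F=k(x)$, and the separable map $\pi:X\to\PP^1$ given by $x$ has degree $d<q$.

\subsection{Preliminaries}

We recall the norm functor (see \cite{Fe}) in a form suited to computation. Let $V$ be a finite dimensional $K$-space. Consider the homogeneous polynomials $\phi$ of degree $d$ on the $F$-space $V$ for which
\begin{equation}\label{eq:normform}
\phi(\lambda\xi)=\mathrm{Norm}_{K/F}(\lambda)\,\phi(\xi)\qquad(\lambda\in K,\ \xi\in V).
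\end{equation}
Let $\Nm(V)$ be the dual of the $F$-space of these polynomials, and let $\nu:V\to\Nm(V)$ be evaluation.

Over a separable closure of $F$, the space $V$ becomes $\bigoplus_\sigma V_\sigma$, where $\sigma$ runs over the $d$ embeddings of $K$. The solutions of \eqref{eq:normform} become the multilinear forms on $\prod V_\sigma$. So $\Nm(V)$ becomes $\bigotimes V_\sigma$, and $\nu(\xi)=\bigotimes\xi_\sigma$. For $\A=\End_K(V)$, the rules $\nu(a)\nu(a')=\nu(aa')$ and $\nu(a)\nu(\xi)=\nu(a\xi)$ therefore identify $\Nm(\A)$ with $\End_F\Nm(V)$. This algebra is the corestriction of $\A$.

Let $E$ be a vector bundle on $X$ with generic fibre $V$. We define $\Nm(E)$ to be the vector bundle on $\PP^1$, with generic fibre $\Nm(V)$, spanned by the $\nu(\xi)$ for local sections $\xi$ of $\pi_*E$. Since $q>d$, it is also spanned by the coefficients of the polynomial $\nu(\sum t_i\xi_i)$, where the $\xi_i$ form a local basis of $\pi_*E$. Hence $\Nm$ commutes with completion and with extension of constants.

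For a divisor $B$ on $X$ we have $\Nm(E(B))=\Nm(E)(\pi_*B)$, because $B$ is principal near each fibre of $\pi$. In particular, a line subsheaf $M\subseteq E$ of degree $j$ gives a subsheaf $\Nm(M)\cong\cO(j)$ of $\Nm(E)$.

\subsection{Line subbundles}

The following converse is the key to the case of large characteristic. Its proof uses a standard device of Fourier--Mukai theory \cite{Mukai}.

\begin{theorem}\label{thm:struct}
Let $d\ge2g+1$. Then $H^0(\PP^1,\Nm(E)(-j))\ne0$ if and only if $E$ has a line subsheaf of degree $j$ over $\bar k$.
\end{theorem}

\begin{proof}
We work over $\bar k$. We have just seen the ``if'' part. For the converse we may twist $E$ so that $j=0$. So assume that
\begin{equation}\label{eq:nosec}
H^0(X,E\otimes M)=0\quad\text{for all }M\in J=\Pic^0(X).
\end{equation}
We must show that $H^0(\Nm(E))=0$.

Let $D=\pi^*(\infty)$, and let $\alpha:X^d\to J$ send $(z_1,\dots,z_d)$ to $\cO(\sum z_i-D)$. The map from $X^d$ to the symmetric power $X^{(d)}$ is finite and flat. The induced map $X^{(d)}\to J$ is a projective bundle, whose fibre over $0$ is $|D|\cong\PP^r$ with $r=d-g\ge1$. So $\alpha$ is flat, and $Z=\alpha^{-1}(0)$ is finite and flat over $|D|$. We claim that
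\begin{equation}\label{eq:van}
H^i(Z,E^{\boxtimes d}|_Z)=0\qquad(i<r).
\end{equation}

Let $\hat J$ be the dual abelian variety and $\cal P$ the Poincar\'e bundle on $J\times\hat J$. We compute the cohomology of ${\cal G}=E^{\boxtimes d}\otimes(\alpha\times1)^*{\cal P}$ on $X^d\times\hat J$ in two ways. On a fibre over $\hat J$, the sheaf $\cal G$ is $(E\otimes M)^{\boxtimes d}$ for some $M\in J$. By \eqref{eq:nosec} and the K\"unneth formula, it has no cohomology below degree $d$. Hence $H^i({\cal G})=0$ for $i<d$. On the other hand, the only nonzero direct image of $\cal P$ on $J$ is the $g$th, and it is the skyscraper sheaf $\bar k$ at $0$ \cite[\S13]{Mum}. Flat base change and the projection formula give $H^{i+g}({\cal G})=H^i(Z,E^{\boxtimes d}|_Z)$. This proves \eqref{eq:van}.

Let $\cal E$ be the direct image of $E^{\boxtimes d}|_Z$ on $|D|$. It is a vector bundle. The divisors containing a point $z_0$ form a hyperplane in $|D|$, so $\cO(1)$ pulls back to $\cO(z_0)^{\boxtimes d}|_Z$. For $a\ge0$, the bundle $E(-az_0)$ also satisfies \eqref{eq:nosec}. Thus \eqref{eq:van} gives
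$$H^i(|D|,{\cal E}(-a))=0\qquad(i<r,\ a\ge0).$$
The fibres of $\pi$ form a line $\PP^1\subseteq|D|$, cut out by $r-1$ linear forms. The Koszul complex of these forms shows that $H^0(\PP^1,{\cal E}|_{\PP^1})=0$.

It remains to embed $\Nm(E)$ in ${\cal E}|_{\PP^1}$. Let $C\subseteq Z$ be the preimage of the line, with projections $p_i:C\to X$. It is finite and flat over $\PP^1$, and its generic fibre is the \'etale scheme of orderings of the embeddings $\sigma$. So $C$ is reduced, and each $\pi\circ p_i$ is the map $C\to\PP^1$. The rule $\nu(\xi)\mapsto\bigotimes p_i^*\xi$ defines a linear map from $\Nm(V)$ to the generic fibre of ${\cal E}|_{\PP^1}$. It is injective, since over a separable closure it is the diagonal map from $\bigotimes V_\sigma$ to $d!$ copies of this space. If $\xi$ is a local section of $\pi_*E$, then $\bigotimes p_i^*\xi$ is regular. So the map sends $\Nm(E)$ into ${\cal E}|_{\PP^1}$.
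\end{proof}

\subsection{Computing the norm}

We never know $E$, only the order $\End(E)$. Nevertheless we can compute $\Nm(E)$ up to a twist.

\begin{lemma}\label{lem:compnorm}
Let $\A=\End_K(V)$ with $n\ge2$, and let a maximal order $\Lambda=\End(E)$ be given. In time polynomial in $n^d$ and the input size we can compute $\Nm(\A)$, the map $\nu$ on $\A$, a simple $\Nm(\A)$-module $W$, and a vector bundle $\Gamma$ with generic fibre $W$, with the following property. Under a module isomorphism $W\cong\Nm(V)$, we have $\Gamma=\Nm(E)(B)$ for some divisor $B$ on $\PP^1$.
\end{lemma}

\begin{proof}
There are $\binom{n^2d+d-1}{d}=n^{O(d)}$ monomials of degree $d$ on $\A$. So condition \eqref{eq:normform} for $\A$ is a linear system of size $n^{O(d)}$ over $F$. Solving it and expanding the polynomials $\phi(aa')$ gives $\nu$ and the structure constants of $\Nm(\A)$. We obtain $W$ from (D). We also compute the order $\Nm(\Lambda)$ and the $\Nm(\Lambda)$-stable bundle $\Gamma_0=\Nm(\Lambda)w_0$, where $0\neq w_0\in W$.

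Now complete at a place of $F$, with valuation ring $O$ and uniformizer $\varpi$. Let $\rho\ge0$ be minimal with $\varpi^\rho\End(\Gamma_0)\subseteq\Nm(\Lambda)$. Let $e\in\Lambda$ be an idempotent which has rank $1$ at each place of $K$ above the given one. Let $\xi_0$ generate $eE$, so that $\Lambda\xi_0=E$. Then $\nu(e)$ is an idempotent of rank $1$. So $\nu(e)\Gamma_0=O\cdot\varpi^i\nu(\xi_0)$ for some integer $i$, and this is a direct summand of $\Gamma_0$. Put
$$\Gamma=\Nm(\Lambda)\,\nu(e)\,\Gamma_0=\varpi^i\Nm(\Lambda)\nu(\xi_0)=\varpi^i\Nm(E).$$
As $\nu(e)\Gamma_0$ contains a primitive vector of $\Gamma_0$, we have $\varpi^\rho\Gamma_0\subseteq\Gamma\subseteq\Gamma_0$. If $\varepsilon\equiv e$ modulo $\varpi^\rho\Lambda$, then $\nu(\varepsilon)\equiv\nu(e)$ modulo $\varpi^\rho\Nm(\Lambda)$. Hence
$$\Gamma=\Nm(\Lambda)\,\nu(\varepsilon)\,\Gamma_0+\varpi^\rho\Gamma_0 .$$
We find $\varepsilon$ by applying (B) to $\Lambda/\varpi^\rho\Lambda$. Where $\rho=0$, we simply have $\Gamma=\Gamma_0$. The sum of the numbers $\rho$, weighted by the degrees of the places, is at most the degree of the index of $\Nm(\Lambda)$ in $\End(\Gamma_0)$. It is therefore polynomially bounded. The local lattices together define the required bundle.
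\end{proof}

\section{Finding a simple module when $q$ is large}\label{sec:large}

In this section $\A=\End_K(V)$, $n\ge2$, and $q\ge(sn^g)^{c_0}$ for a large enough absolute constant $c_0$. Then $|X(k)|\ge q/2$, and the class number $h$ of $K$ satisfies $q^g/2\le h\le2q^g$.

Put $d=2g+1$ and choose distinct points $P_1,\dots,P_d\in X(k)$. A random function in the Riemann--Roch space of $\sum P_i$ has, with high probability, a simple pole at every $P_i$. We take such a function as our new $x$ and rewrite the input, in polynomial time. Thus $\pi$ is separable of degree $d$, and $\pi^*(\infty)=\sum P_i$.

For $z\in X(k)$, (B) identifies the fibre of $\Lambda=\End(E)$ at $z$ with $M_n(k)$. This identifies the fibre $E|_z$ with $k^n$ up to a scalar. Given linear forms $\lambda_i$ on fibres $E|_{z_i}$, let $E'\subseteq E$ be the subsheaf of sections $\xi$ with $\lambda_i(\xi(z_i))=0$ for all $i$. We can compute $\End(E')$ in polynomial time, as the left order of the right ideal
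$$\{a\in\Lambda:\ \lambda_i\circ a(z_i)=0\text{ for all }i\}=\mathrm{Hom}(E,E').$$

\begin{definition}
A \emph{maximal line subbundle} of $E$ is a line subsheaf over $\bar k$ of the largest possible degree, denoted by $j(E)$. We call $E$ \emph{good} if it has at most $n^g$ maximal line subbundles, and at least one of them is defined over $k$.
\end{definition}

It is classical that a general bundle of suitable degree has exactly $n^g$ maximal line subbundles, see \cite{Ox}. The same intersection number appears in the next proof.

\begin{lemma}\label{lem:slice}
In time $s^{O(1)}$ we can compute a random maximal order $\End(E')$ such that $E'$ is good with probability at least $1/(8n^{g+1})$.
\end{lemma}

\begin{proof}
Compute a maximal order $\End(E)$. The input basis of $\A$ consists of sections of $\End(E)(B)$ for an effective divisor $B$, of known degree $\beta=s^{O(1)}$. So every quotient bundle of $\End(E)$ has slope at least $-\beta$. Consequently, the extreme Harder--Narasimhan slopes of $E$ satisfy $\mu_{\max}-\mu_{\min}\le\beta$.

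Choose $r$ uniformly among $n$ consecutive integers starting from $n(\beta+3g+2)+g$. Choose $r$ independent \emph{conditions} $(z_i,\lambda_i)$, where $z_i$ is uniform in $X(k)$ and $\lambda_i$ is a uniform linear form on $E|_{z_i}$. They define $E'\subseteq E$ as above. With probability $1/n$ there is an integer $j$ such that
$$r=g+\chi-1,\qquad\text{where }\chi=\deg E-nj+n(1-g).$$
Assume this. Then $\mu_{\min}-j\ge4g+1$ and $\mu_{\max}-j=s^{O(1)}$.

\smallskip
\emph{The space of subsheaves.} By Riemann--Roch, $E$ has a filtration over $\bar k$ whose quotients are line bundles of degree at least $\mu_{\min}-g$. So for $M\in\Pic^j(X)$, the bundle $E\otimes M^{-1}$ is globally generated and has no $H^1$. The spaces $H^0(E\otimes M^{-1})$ form a bundle $\cal W$ of rank $\chi$ on $\Pic^j(X)$; we normalize the Poincar\'e bundle at a rational point. Let $Y$ be the bundle of lines in $\cal W$. It is a smooth projective variety of dimension $r$, whose points are the line subsheaves $\varphi:M\to E$ of degree $j$.

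The filtration exhibits $\cal W$ as an iterated extension of $n$ Picard bundles. Each of these has total Segre class numerically equal to $e^\Theta$, where $\Theta$ is the theta divisor \cite[Examples 4.3.3 and 14.4.5]{Fu}. Each has an ample dual, since its bundle of lines is a symmetric power of $X$, on which $\cO(1)$ is the ample class of divisors through a fixed point. Extensions of ample bundles are ample. Hence $\eta=c_1(\cO_Y(1))$ is ample, and
$$\eta^r=(n\Theta)^g/g!=n^g.$$

The equation $\lambda_i(\varphi(z_i))=0$ defines the zero locus $H_i$ of a section of a line bundle numerically equivalent to $\eta$. The intersection $\bigcap H_i$ is the set of line subsheaves of $E'$ of degree $j$. Call the conditions \emph{proper} if $H_1\cap\dots\cap H_i$ has pure dimension $r-i$ for every $i$. As long as this holds, each such intersection has at most $\eta^r=n^g$ components. Suppose that the conditions are proper and $\bigcap H_i$ has a rational point. Then $j=j(E')$, since a line subsheaf of larger degree would contain infinitely many of degree $j$. So $E'$ is good.

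\smallskip
\emph{Counting rational points.} Let $Y_0\subseteq Y(k)$ consist of the points for which $\varphi$ vanishes nowhere on $X$. Fix $M$ and put ${\cal F}=E\otimes M^{-1}$. In $X\times\PP(H^0({\cal F}))$, the pairs $(z,\varphi)$ with $\varphi(z)=0$ form a subvariety of class $c_n({\cal F}\boxtimes\cO(1))$. Its projection to $\PP(H^0({\cal F}))$ therefore has codimension $n-1\geq1$ and degree at most $\deg{\cal F}=s^{O(1)}$. So it contains at most half of the rational points. Hence
$$|Y_0|\ge hq^{\chi-1}/2\ge q^r/4 .$$

Fix $y=(M,\varphi)\in Y_0$. It lies on all the $H_i$ with probability $q^{-r}$. Given this event, the conditions are still independent, $z_i$ is uniform, and $\lambda_i$ is uniform among the forms vanishing on $\varphi(z_i)$. Let $y'=(M',\varphi')$ be any other point of $Y(\bar k)$. Since $M$ is saturated and $\deg M'=\deg M$, the map $M\oplus M'\to E$ is injective. So $\varphi(z)$ and $\varphi'(z)$ are dependent for at most $2(\mu_{\max}-j)$ points $z$. It follows that $y'\in H_i$ with conditional probability at most $s^{O(1)}/q$.

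At each step, apply this to one point $y'\ne y$ on each component of $H_1\cap\dots\cap H_{i-1}$. We see that, given $y\in\bigcap H_i$, the conditions fail to be proper with probability at most $rn^gs^{O(1)}/q\le1/2$.

Let $\zeta$ be the number of rational points of $\bigcap H_i$ if the conditions are proper, and $0$ otherwise. We have shown that the expectation of $\zeta$ is at least $|Y_0|q^{-r}/2\ge1/8$. Since $\zeta\le n^g$, it is nonzero with probability at least $1/(8n^g)$.
\end{proof}

We now recover a subbundle by solving eigenvalue problems, in the manner of Jennrich's method for decomposing tensors.

\begin{lemma}\label{lem:extract}
Given $\End(E)$ for a good bundle $E$, we can find a simple $\A$-module in time polynomial in $n^d$ and the input size.
\end{lemma}

\begin{proof}
Let $j=j(E)$ and $U=H^0(\Nm(E)(-j))$. By Theorem~\ref{thm:struct}, $j$ is the largest integer for which this space is nonzero. So by Lemma~\ref{lem:compnorm} and (D) we can compute $U$, up to a factor from $F^*$ which plays no role. By the maximality of $j$, evaluation at $\infty$ is injective on $U$:
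$$U\hookrightarrow E|_{P_1}\otimes\dots\otimes E|_{P_d}.$$
In particular $\dim U\le n^d$. Let $M$ be a maximal line subbundle defined over $k$, with generic fibre $K\xi$. Then $U$ contains a nonzero $F$-multiple $u_M$ of $\nu(\xi)$, and the value of $u_M$ at $\infty$ spans $\bigotimes M|_{P_i}$.

\smallskip
\emph{The case $\dim U=1$.} Here we know $u_M$ up to a scalar. Let $\partial(a)\in\Nm(\A)$ be the coefficient of $t$ in $\nu(1+ta)$. For $\lambda\in K$,
$$\partial(\lambda a)\,\nu(\xi)=\sum_\sigma\sigma(\lambda)\,\Bigl((a\xi)_\sigma\otimes\bigotimes_{\tau\ne\sigma}\xi_\tau\Bigr).$$
The embeddings $\sigma$ are linearly independent. So the linear conditions $\partial(\lambda a)u_M=0$, for all $\lambda\in K$, define the left ideal $I=\{a:a\xi=0\}$. We output $\A/I\cong V$.

\smallskip
\emph{The case $\dim U>1$.} For a linear form $\lambda$ on $E|_{P_i}$, let $\tilde\lambda$ be the map on $U$ given by contracting the $i$th tensor factor with $\lambda$. We can compute $\tilde\lambda$, followed by a fixed injection, as the action of $\nu(a)$ on the fibre at $\infty$. Here $a\in\End(E)$ takes the value $w\otimes\lambda$ at $P_i$, for a fixed vector $w\ne0$, and the value $1$ at the other $P_l$. Let $E_\lambda\subseteq E$ be the subsheaf defined by $\lambda$. The completion of $\Nm(E)$ at $\infty$ is the tensor product of the completions of $E$ at the $P_l$. Therefore
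\begin{equation}\label{eq:ker}
\ker\tilde\lambda=H^0(\Nm(E_\lambda)(-j)).
\end{equation}

Choose $i$ so that the maps $\tilde\lambda$ span a space of dimension at least $2$. This is possible, since otherwise $U$ would lie in a tensor product of lines. Among any $n^{g+1}$ forms $(1,a,\dots,a^{n-1})$ with $a\in k$, there is one, say $\lambda_0$, which vanishes on the fibre at $P_i$ of no maximal line subbundle. By \eqref{eq:ker} and Theorem~\ref{thm:struct}, $\tilde\lambda_0$ is injective. So we find an injective $\tilde\lambda_0$ by trial. Then we choose $\lambda_1$ with $\tilde\lambda_1$ not proportional to $\tilde\lambda_0$.

For $t\in k$ put $U_t=\ker(\tilde\lambda_1-t\tilde\lambda_0)$, a proper subspace of $U$. If $\psi$ is a left inverse of $\tilde\lambda_0$, then $U_t$ lies in the $t$-eigenspace of $\psi\tilde\lambda_1$. So we can list all $t$ with $U_t\ne0$, and $\sum_t\dim U_t\le\dim U$. For each such $t$ we repeat the procedure with $E_t=E_{\lambda_1-t\lambda_0}$. By \eqref{eq:ker} and Theorem~\ref{thm:struct}, we have $j(E_t)=j$, and the new space $U$ is $U_t$. The maximal line subbundles of $E_t$ are among those of $E$. Since $\tilde\lambda_0(u_M)\ne0$, the form $\lambda_0$ does not vanish on $M|_{P_i}$. So one of the $E_t$ contains $M$.

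The recursion tree has depth at most $n^d$ and at most $n^d$ leaves, and one of its leaves contains $M$. We test each leaf by checking whether $I$ is a left ideal of codimension $n$. An order at depth $l$ agrees with $\End(E)$ away from $\infty$, and at $\infty$ it lies between $x^{-l}\End(E)$ and $x^{l}\End(E)$. So all these orders have bases of polynomial size.
\end{proof}

\begin{proposition}\label{prop:large}
If $\A\cong M_n(K)$ and $q\ge(sn^g)^{c_0}$, then a simple $\A$-module can be found in Las Vegas time $(sn^g)^{O(1)}$.
\end{proposition}

\begin{proof}
Alternate Lemmas~\ref{lem:slice} and~\ref{lem:extract}, cutting off runs which take too long, until a module of dimension $n$ is found. The expected number of rounds is $O(n^{g+1})$, and $n^d=n^{2g+1}$.
\end{proof}

\section{Arbitrary central simple algebras}\label{sec:nonsplit}

Now let $\A$ be any central simple $K$-algebra of degree $n$. By (C) we can compute the finite set $S$ of places with $m_P>1$. We use the basic facts on Brauer groups of global fields \cite[\S\S31--32]{Reiner}. A Brauer class is determined by its local invariants, their sum is zero, and the index $m$ is the least common multiple of the $m_P$. We assume $m>1$.

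\begin{lemma}\label{lem:eis}
In polynomial time we can construct a separable extension $K_1/K$ of degree $m$ which splits $\A$.
\end{lemma}

\begin{proof}
Choose $a\in K$ with $\ord_Pa=1$ for all $P\in S$, and adjoin a root of $Y^m+aY+a$. This polynomial has nonzero derivative and is Eisenstein at every $P\in S$. So the local degree at each such place is $m$.
\end{proof}

A simple $\A\otimes K_1$-module has dimension $nm$ over $K$, so it is a simple $\A$-module. The genus of $K_1$ may be large, however. For large $p$ we therefore stay over $K$ and construct the division algebra directly, following the strategy used over $\F_q(x)$ in \cite{BG,GKLN}.

\begin{lemma}\label{lem:cyclic}
Suppose that $p\nmid m$ and $q^g/2\le h\le2q^g$, where $h$ is the class number of $K$. In polynomial time we can construct an algebra $\B$ of degree $m$ which is Brauer equivalent to $\A$.
\end{lemma}

\begin{proof}
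We first construct a cyclic extension $L/K$ of degree $m$ in which all places of $S$ are inert. Let $\zeta$ be a primitive $m$th root of unity, $k'=k(\zeta)$, $r=[k':k]$ and $c=(q^r-1)/m$. Let $K'=Kk'$, and let $\tau$ be the $K$-automorphism of $K'$ which is the $q$th power map on $k'$. For $f\in K'^*$ put
$$f^{[e]}=\prod_{i=0}^{e-1}\tau^i(f)^{q^{e-1-i}},\qquad\Omega=K'[z]/(z^m-f^{[r]}).$$
Since $\tau(f^{[r]})=(f^{[r]})^qf^{-mc}$, we can extend $\tau$ to $\Omega$ by $z\mapsto z^qf^{-c}$. By induction $\tau^e(z)=z^{q^e}(f^{[e]})^{-c}$, so $\tau^r=1$. Also, $\tau$ commutes with the $K'$-automorphism $\sigma:z\mapsto\zeta z$. Hence $\Omega$ is a Galois $K$-algebra with group $\langle\sigma\rangle\times\langle\tau\rangle$, and the fixed algebra $L$ of $\tau$ is Galois with group $\langle\sigma\rangle$. To compute in $\Omega$, divide $z$ by a product of the $\tau^i(f)$ so as to reduce the exponents in $f^{[r]}$ modulo $m$. The formula for $\tau$ then also involves only exponents of absolute value at most $m$.

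Let $P$ be a place of degree $e$ above which $f$ is a unit. It is unramified in $\Omega$. Modulo $P$, the element $f^{[e]}$ is a conjugate of the norm of $f(P)$ from $k_P\otimes k'$ to $k'$. We have $z^{q^e}=(f^{[e]})^c\tau^e(z)$. So the Frobenius of $P$ is $\sigma^a\tau^e$, where $\zeta^{aq^e}\equiv(f^{[e]})^c$. Thus $P$ is inert in $L$ if the $c$th power of that norm has order $m$. The norm is surjective on units, so a random unit $f(P)$ has this property with probability at least $1/m$. We prescribe such a value for each $P\in S$. Then $L$ is a field, as required.

We take for $\B$ a cyclic algebra $(L/K,\sigma,b)$. Its invariant at $P\in S$ depends only on $\ord_Pb$ modulo $m$, and it takes all values in $\frac1m\Z/\Z$. By trial and (C), we find the value $a_P\in[0,m)$ of $\ord_Pb$ for which $\A\otimes\B^{op}$ is split at $P$.

Let $R$ be a nonzero reduced effective divisor, disjoint from $S$, which contains the places ramified in $L$. Let $P_0$ be a further place. Put $\Delta=mlP_0-\sum_{P\in S}a_PP$, where $l$ is chosen so that $t=\deg\Delta$ is large enough but polynomially bounded. Choose $b$ uniformly among the functions with $\dv b+\Delta\ge0$ and $b\equiv1\pmod R$. There are $q^{t+1-g-\deg R}$ of them. They correspond bijectively to the effective divisors in the ray class of $\Delta$ modulo $R$. The number of ray classes of degree $t$ is at most $hq^{\deg R}/(q-1)\le4q^{g-1+\deg R}$. So, by Weil's bound for ray class characters \cite[Chapter 9]{Rosen}, $\dv b+\Delta$ is a single place $P_1$ with probability at least $1/(8t)$. We repeat until this happens.

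Now $\A$ and $\B$ have the same invariants on $S$. The algebra $\B$ is split at the places of $R$, where $b$ is locally an $m$th power. It is also split at all remaining places other than $P_1$, since there $L$ is unramified and $m$ divides the order of $b$. By reciprocity, the invariants agree at $P_1$ as well.
\end{proof}

Let $c_1$ be a large enough absolute constant. The complete algorithm is as follows.

\noindent\hrulefill
\begin{enumerate}
\item Compute a maximal order in $\A$, the local indices and the index $m$.
\item If $p\le(sn^g)^{c_1}$, construct $K_1$ by Lemma~\ref{lem:eis} (with $K_1=K$ if $m=1$). Find a simple $\A\otimes K_1$-module $V$ by Proposition~\ref{prop:class}, obtaining the class number from \cite{LW}.
\item Otherwise construct $\B$ by Lemma~\ref{lem:cyclic} (with $\B=K$ if $m=1$). Find a simple $\A\otimes\B^{op}$-module $V$ by Proposition~\ref{prop:large}.
\item Compute $D^{op}=\End_\A(V)$ and a basis of $V$ over $D$, and output the action of $\A$ in this basis.
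\end{enumerate}
\noindent\hrulefill

\medskip
\noindent{\em Proof of Theorems~\ref{thm:main} and~\ref{thm:oracle}.}
In both Step 2 and Step 3, the module $V$ has dimension $nm$ over $K$. So it is a simple $\A$-module, and the output is correct. By (E), Step 2 takes time $(sp)^{O(1)}$. This is within the bound of Theorem~\ref{thm:main}, because there $p\le(sn^g)^{c_1}$. In Step 3 the hypotheses of Lemma~\ref{lem:cyclic} hold, and the split algebra $\A\otimes\B^{op}$ has size $s^{O(1)}$ and degree at most $n^2$. So Proposition~\ref{prop:large} applies when $c_1$ is large enough. It takes time $(sn^g)^{O(1)}$, and here $n^g<p$. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:oracle} we use Step 2 for every $p$, and take the class number from the oracle or from the quantum algorithm in (E). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BG} G. B\"ockle, D. Gvirtz: Division algebras and maximal orders for given invariants, LMS J. Comput. Math. 19 (2016), pp. 178--195.

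\bibitem{Cou} J.-M. Couveignes: Linearizing torsion classes in the Picard group of algebraic curves over finite fields, J. Algebra 321 (2009), pp. 2085--2118.

\bibitem{CKMZ} T. Csah\'ok, P. Kutas, M. Montessinos, G. Z\'abr\'adi: Explicit isomorphisms of quaternion algebras over quadratic global fields, Res. Number Theory 8 (2022), article 77.

\bibitem{Diem} C. Diem: On arithmetic and the discrete logarithm problem in class groups of curves, Habilitation thesis, Leipzig, 2008.

\bibitem{Fe} D. Ferrand: Un foncteur norme, Bull. Soc. Math. France 126 (1998), pp. 1--49.

\bibitem{Fu} W. Fulton: Intersection theory, 2nd edition, Springer, 1998.

\bibitem{GKLN} J. G\'omez-Torrecillas, P. Kutas, F. J. Lobillo, G. Navarro: Primitive idempotents in central simple algebras over $\F_q(t)$ with an application to coding theory, arXiv:2006.12116.

\bibitem{Hess} F. Hess: Computing Riemann--Roch spaces in algebraic function fields and related topics, J. Symbolic Comput. 33 (2002), pp. 425--445.

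\bibitem{Iv} G. Ivanyos: Algorithms for algebras over global fields, Ph.D. thesis, Hungarian Academy of Sciences, 1996.

\bibitem{IKR} G. Ivanyos, P. Kutas, L. R\'onyai: Computing explicit isomorphisms with full matrix algebras over $\F_q(x)$, Found. Comput. Math. 18 (2018), pp. 381--397; arXiv:1508.07755.

\bibitem{IKR2} G. Ivanyos, P. Kutas, L. R\'onyai: Explicit equivalence of quadratic forms over $\F_q(t)$, Finite Fields Appl. 55 (2019), pp. 33--63.

\bibitem{IRS} G. Ivanyos, L. R\'onyai, J. Schicho: Splitting full matrix algebras over algebraic number fields, J. Algebra 354 (2012), pp. 211--223.

\bibitem{IRSz} G. Ivanyos, L. R\'onyai, \'A. Sz\'ant\'o: Decomposition of algebras over $\F_q(X_1,\dots,X_m)$, Appl. Algebra Engrg. Comm. Comput. 5 (1994), pp. 71--90.

\bibitem{Ked} K. S. Kedlaya: Quantum computation of zeta functions of curves, Comput. Complexity 15 (2006), pp. 1--19.

\bibitem{KM} P. Kutas, M. Montessinos: Efficient computations in central simple algebras using Amitsur cohomology, arXiv:2307.00261.

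\bibitem{LW} A. G. B. Lauder, D. Wan: Counting points on varieties over finite fields of small characteristic, in: Algorithmic Number Theory, MSRI Publ. 44 (2008), pp. 579--612.

\bibitem{Mo} M. Montessinos: Algebraic algorithms for vector bundles over curves, arXiv:2403.09449.

\bibitem{MoT} M. Montessinos: The explicit isomorphism problem on global fields, doctoral dissertation, Vilnius University, 2025.

\bibitem{Mukai} S. Mukai: Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. 81 (1981), pp. 153--175.

\bibitem{Mum} D. Mumford: Abelian varieties, Oxford University Press, 1970.

\bibitem{Ox} W. M. Oxbury: Varieties of maximal line subbundles, Math. Proc. Cambridge Philos. Soc. 129 (2000), pp. 9--18.

\bibitem{Reiner} I. Reiner: Maximal orders, Academic Press, 1975.

\bibitem{Ro} L. R\'onyai: Computing the structure of finite algebras, J. Symbolic Comput. 9 (1990), pp. 355--373.

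\bibitem{Rosen} M. Rosen: Number theory in function fields, Springer, 2002.

\end{thebibliography}
\end{document}
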